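# Planck's quantum-driven integer quantum Hall effect for generic kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowering Planck's quantum $h_e$ is predicted to drive a kicked spin-1/2 rotor through infinitely many quantum Hall transitions. Existing arguments need either strong chaos or a self-dual kick of constant modulus. We prove the transitions with neither, for the rotor with linear kinetic energy. For almost all frequencies, every smooth kick and every $h_e$, either the energy grows more slowly than any power of time, or $\limsup E(t)/t$ exceeds an absolute positive constant. The first case fills open plateaus labelled by an integer. In a one-parameter family through any kick of nonzero Chern number, all members but at most one have infinitely many critical values, of positive upper density in $h_e^{-1}$. For the quadratic rotor we prove that every insulating state has an integer Hall number. For almost every member of the family, insulation at almost every $h_e$ forces infinitely many such numbers.

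*Introduction.* Chen and Tian found an analog of the integer quantum Hall effect in the quasiperiodically kicked spin-1/2 rotor [1,2], using a model from Ref. [3]. As $h_e$ decreases, insulating plateaus are separated by infinitely many critical values, at which the energy grows at a universal rate. Their derivation uses a supersymmetric field theory, valid for strongly chaotic motion, and its renormalization group flow. Simulations support the picture [1,4].

Guarneri, Tian and Wang then studied the rotor with linear kinetic energy and a kick of constant modulus [5]. They proved that a self-duality excludes localization at special values of $h_e$. The linear growth there and the insulating intervals were observed numerically. A recent review presents chaos and self-duality as the two routes to the effect [6]. For kicks of varying modulus, such as the one simulated in Ref. [1], we know of no proof that there are infinitely many transitions.

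We give such a proof for generic kicks in the linear rotor, together with a universal lower bound on the critical growth rate. The topological part of the argument also covers the quadratic rotor of Ref. [1].

Several ingredients are borrowed. Our integer is the Floquet winding number [7], which has been studied under the assumption of localized eigenstates [8] and identified in quasiperiodically driven few-level systems [9]. Deducing delocalization from a mismatch of integers follows Ref. [10], which treats random systems. Comparing iterates at close return times is the basis of the renormalization of $SU(2)$ cocycles [11].

*Main results.* The rotor has kinetic energy $H_0(p)$, with $p=-ih_e\partial_{\theta_1}$. At integer times it is kicked by $V(\theta_1,\theta_2+\omega t)$, where $V=V_i\sigma^i$ is smooth and $2\pi$-periodic. No symmetry of $V$ is assumed. Put $x=h_e^{-1}$, $\Theta=(\theta_1,\theta_2)$ and $n_j=-i\partial_{\theta_j}$. The usual shift of $\theta_2$ [12] turns the evolution into iteration of

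$$U=e^{-ixV(\Theta)}D,\qquad D=e^{-i(\gamma n_1^2/2+\beta n_1+\omega n_2)}. \tag{1}$$

We consider two cases.

- The *linear rotor* has $H_0=\beta p$, so $\gamma=0$. The vector $\alpha=(\beta,\omega)$ is fixed and *admissible*, meaning that it obeys the arithmetic condition (13) below. Almost every $\alpha$ is admissible, and so is every badly approximable one.
- The *quadratic rotor* has $H_0=(p+\beta)^2/2$, so $\gamma=h_e$. The initial momentum $\beta$ is averaged over $[0,2\pi)$, and $h_e/2\pi$ and $\omega/2\pi$ are irrational.

Let $\langle\cdot\rangle$ be the expectation in the state $n_1=n_2=0$, averaged over spin and, in the quadratic case, over $\beta$. As in Ref. [5], we use the total energy

$$E=E_1+E_2,\qquad E_j(t)=\tfrac12\langle U^{-t}n_j^2U^t\rangle .$$

Here $E_1$ is the energy of Ref. [1]. In the linear case, $E_2$ is the energy of the one-dimensional rotor with the roles of the two angles exchanged. We call the rotor *insulating* if $E(t)=O(t^\eta)$ for some $\eta<1$. This includes bounded energy.

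Let $w_j(u)=U^{-u}(U^{-1}n_jU-n_j)U^u$ be the momentum transferred in step $u$. Define the Hall number at time $t$ by

$$\sigma_H(t)=\sigma_H^0+\sum_{u=1}^{t-1}\Big(1-\frac ut\Big)\big\langle w_1(0)w_2(u)-w_2(0)w_1(u)\big\rangle . \tag{2}$$

The bare term $\sigma_H^0$ is the signed volume swept out by $e^{-isV(\Theta)}$, $0\le s\le x$, in units of the volume of $SU(2)$. For $V=f\,\boldsymbol d\cdot\boldsymbol\sigma$ with $|\boldsymbol d|=1$,

$$\sigma_H^0=\frac1{8\pi^2}\int(2xf-\sin 2xf)\,\boldsymbol d\cdot(\partial_1\boldsymbol d\times\partial_2\boldsymbol d)\,d^2\Theta . \tag{3}$$

**Theorem 1 (quantization).** If the linear or quadratic rotor is insulating, there is an integer $\sigma_H^*$ such that

$$|\sigma_H(t)-\sigma_H^*|\le\frac{4\pi}{3t}\sum_{m\ge1}\frac{E(mt)}{m^2}\xrightarrow[t\to\infty]{}0 . \tag{4}$$

**Theorem 2 (minimal growth rate).** For the linear rotor there is $\sigma_*>0$, depending only on $\alpha$, such that for every $V$ and $x$ exactly one of the following holds:

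(I) $E(t)=O(t^\eta)$ for every $\eta>0$;

(C) $\limsup_{t\to\infty}E(t)/t\ge\sigma_*$.

The values of $x$ of type (I) form an open set, and $\sigma_H^*$ is constant on each of its components. One absolute constant $\sigma_*$ serves for almost all $\alpha$.

We call these components *plateaus*, and values of type (C) *critical*. At a critical value, at least one of the two one-dimensional rotors has $\limsup E_j(t)/t\ge\sigma_*/2$.

Now fix a smooth real function $v$ and a smooth unit vector field $\boldsymbol d$ of degree (Chern number) $\nu\ne0$. Consider the kicks

$$V_a=(v(\Theta)+a)\,\boldsymbol d(\Theta)\cdot\boldsymbol\sigma,\qquad a\in\mathbb R . \tag{5}$$

Every nowhere vanishing kick of nonzero degree belongs to such a family. Let $\mathcal N_a(X)$, possibly infinite, be the number of critical values of $V_a$ in $[0,X]$.

**Theorem 3 (infinitely many transitions).** For the linear rotor the following hold.

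(a) For all $a,a'$ and $X$,

$$\mathcal N_a(X)+\mathcal N_{a'}(X)\ge\lfloor X|a-a'|/\pi\rfloor . \tag{6}$$

Consequently there is a number $a_*$ such that, for every $a$,

$$\limsup_{X\to\infty}\frac{\mathcal N_a(X)}{X}\ge\frac{|a-a_*|}{\pi}. \tag{7}$$

(b) Let $x_c\in(0,\infty]$ be the first critical value of $V_0$, and let $a\neq0$. For each integer $m\ge0$ with $\pi m/|a|<x_c$, the point $x=\pi m/|a|$ lies in a plateau of $V_a$ with $\sigma_H^*=m\nu\,\mathrm{sgn}\,a$. If $\boldsymbol d$ is constant on the support of $v$, then $x_c=\infty$.

In the last case, which includes $v=0$, there is an infinite staircase of open plateaus with critical values between them. For $|\nu|=1$, the rule of Ref. [1] that transitions occur at half-integer $\sigma_H^0$ gives the density $|a-a_0|/\pi$ for some $a_0$, by Eq. (3). The bound (7) has exactly this slope.

**Theorem 4 (quadratic rotor).** Let $\mathcal B_a(\lambda)$ be the set of $x\ge1$ at which the quadratic rotor with kick $V_a$ is insulating and $|\sigma_H^*|\le\lambda x$. For every $\lambda>0$,

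$$\int_{\mathbb R}da\,\liminf_{X\to\infty}\frac{|\mathcal B_a(\lambda)\cap[1,X]|}{X}\le\frac{2\pi\lambda}{|\nu|}. \tag{8}$$

Hence the following holds for almost every $a$. If the rotor is insulating for almost every $h_e$, then $|\sigma_H^*|>\lambda/h_e$ on a set of $x$ whose upper density tends to one as $\lambda\to0$. In particular, infinitely many Hall numbers occur, each on a set of positive measure.

This is a rigorous form of the law $\sigma_H\propto h_e^{-1}$ of Ref. [1], for the renormalized rather than the bare Hall number. Equality holds in (8) if $\sigma_H^*$ follows Eq. (3) up to a bounded error.

*Qualitative discussions.* The evolution of the linear rotor is a spin rotation $A_t(\Theta)$, and $E(t)$ is its Dirichlet energy. Suppose that up to time $T$ it varies on the angular scale $1/L$. The free motion visits $T$ points of the torus, typically at spacing $T^{-1/2}$.

If $L\ll\sqrt T$, the orbit resolves all features of $A_t$. At a return time the rotation angle is then almost independent of $\Theta$, and repeating that rotation builds up gradients only slowly. The inequality $L\ll\sqrt T$ therefore reproduces itself at all later times, which makes the plateaus open.

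If $L\gtrsim\sqrt T$, a spot of size $1/L$ with gradient $L$ is copied along the orbit to about $T$ disjoint places. In two dimensions each copy carries an energy of order one, whatever $L$ is. This gives $E\gtrsim T$ with a constant independent of the kick.

Finally, the Hall number of a single generic kick is not computable at small $h_e$, but two members of (5) can be compared exactly. Whenever $x(a-a')$ is a multiple of $\pi$, they have the same dynamics and different Hall numbers. They cannot both avoid transitions.

*Microscopic theory.* We give the proofs in six steps.

**1. Proof of Theorem 1.** Multiply $D$ by a phase $e^{-i\phi}$ and include the average over $\phi$ in $\langle\cdot\rangle$. Neither $E$ nor $\sigma_H$ changes. A translation of $n_2$ rotates $\phi$ by $\omega$. In the quadratic rotor a translation of $n_1$ rotates $\beta$ by $h_e$. Translations thus act ergodically on the averaged parameters, and $\mathcal T=2\langle\cdot\rangle$ is a trace on translation-covariant operators.

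Put $\|O\|_2^2=\mathcal T(O^\dagger O)$ and $\nabla_jO=i[n_j,O]$. The bounded covariant operators with $\|\nabla_jO\|_2<\infty$ form a Banach $*$-algebra $\mathcal S$, closed under bounded inverses. For a piecewise smooth path $g(s)$ of invertible matrices over $\mathcal S$, define

$$\Gamma[g]=-\frac12\int ds\,\mathcal T\big(g^{-1}\dot g\,[g^{-1}\nabla_1g,\,g^{-1}\nabla_2g]\big). \tag{9}$$

It obeys the Polyakov–Wiegmann identity [13],

$$\Gamma[gg']=\Gamma[g]+\Gamma[g']+\frac12\varepsilon^{jk}\,\mathcal T\big(g^{-1}\nabla_jg\,\nabla_kg'\,g'^{-1}\big)\Big|_{\rm start}^{\rm end}. \tag{10}$$

Indeed, the forms $\xi=g^{-1}dg$ and $\zeta=dg'\,g'^{-1}$ satisfy $\mathrm{tr}(\xi+\zeta)^3=\mathrm{tr}\,\xi^3+\mathrm{tr}\,\zeta^3-3\,d\,\mathrm{tr}(\xi\zeta)$. The spatial integrations by parts need only $\varepsilon^{jk}\mathcal T(\nabla_jO\,\nabla_kO')=0$, which holds on $\mathcal S$.

If $g'$ is a loop at $1$ of size $\epsilon$, Eq. (10) gives $\Gamma[gg']-\Gamma[g]=O(\epsilon^3)$. So $\Gamma$ is invariant under homotopies with fixed ends. We use two published facts.

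- By Bott periodicity for Banach algebras [14], every loop at $1$ is, after enlarging the matrices, homotopic to $e^{2\pi isP}e^{-2\pi isP'}$, $0\le s\le1$, for projections $P,P'$ over $\mathcal S$.
- For such an ergodic projection, the Chern number $2\pi i\,\mathcal T(P[\nabla_1P,\nabla_2P])$ is an integer [15].

Substitution in (9) shows that this Chern number equals $\Gamma[e^{2\pi isP}]$. Hence $\Gamma$ is an integer on every loop.

Let $g$ run from $1$ to $D$ through diagonal operators, and then to $U$ along $e^{-isV}D$. The first leg contributes nothing, so $\Gamma[g]=\sigma_H^0$. For $V=f\,\boldsymbol d\cdot\boldsymbol\sigma$, the matrix trace in (9) is $-4f\sin^2(sf)\,\boldsymbol d\cdot(\partial_1\boldsymbol d\times\partial_2\boldsymbol d)$, which gives (3). We also have

$$U^{-t}\nabla_jU^t=i\sum_{u=0}^{t-1}w_j(u),\qquad \nabla_jU\,U^{-1}=iw_j(-1).$$

Applying (10) repeatedly therefore gives $\Gamma[g^t]=t\sigma_H(t)$.

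Now let the rotor be insulating. We have $\sum_j\|\nabla_jU^t\|_2^2=4E(|t|)$, and the $\phi$-average makes the gradients of different powers of $U$ orthogonal. For a bounded function $F$ on the circle with Fourier coefficients $F_m$, it follows that

$$\sum_j\|\nabla_jF(U^t)\|_2^2=4\sum_m|F_m|^2E(|m|t). \tag{11}$$

Thus $G_t=\arg U^t\in[0,2\pi)$, for which $|F_m|=1/|m|$ when $m\neq0$, lies in $\mathcal S$. So do the spectral projections of $U$ onto arcs.

Write $\Gamma\{G\}$ for the value of $\Gamma$ on $e^{isG}$, $0\le s\le1$. The paths $g$ and $e^{isG_1}$ have the same ends, so $\sigma_H^*:=\Gamma[g]-\Gamma\{G_1\}$ is an integer. The boundary terms in (10) are the same for the powers of both paths. Therefore

$$t\sigma_H(t)-t\sigma_H^*=\Gamma\{tG_1\}. \tag{12}$$

Let $Q_0,\dots,Q_{t-1}$ be the spectral projections of $U$ onto the successive arcs of length $2\pi/t$. Then $tG_1=G_t+2\pi\sum_llQ_l$. A shift of $\phi$ permutes the $Q_l$ cyclically, so the numbers $\Gamma\{2\pi Q_l\}$ are equal. By (10) they add up to $\Gamma\{2\pi\}=0$, so each vanishes. Using (10) once more, $\Gamma\{tG_1\}=\Gamma\{G_t\}$.

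In (9) we may replace $G_t$ by $G_t-\pi$, since commutators have zero trace. With $\|G_t-\pi\|\le\pi$ and $\|\nabla_je^{isG_t}\|_2\le s\|\nabla_jG_t\|_2$, Eq. (11) yields

$$|\Gamma\{G_t\}|\le\frac\pi3\|\nabla_1G_t\|_2\|\nabla_2G_t\|_2\le\frac{4\pi}3\sum_{m\ge1}\frac{E(mt)}{m^2}.$$

Together with (12), this proves (4). ∎

**2. Admissible frequencies.** For points of a torus, $\|\cdot\|$ denotes the distance to $0$. Let $\delta(S)$ be the smallest radius for which the discs about the points $u\alpha$, $0\le u\le S/2$, cover $\mathbb T^2$. Fix $\kappa\in(0,1)$. A time $T\in\{2,4,8,\dots\}$ is *regular* if

$$\begin{aligned}\|u\alpha\|&\ge\kappa\,(uT)^{-1/4}&&\text{for }1\le u\le T,\\ \delta(S)&\le\kappa^{-1}(ST)^{-1/4}&&\text{for }S=T,2T,4T,\dots\end{aligned} \tag{13}$$

We call $\alpha$ admissible if, for some $\kappa$, it has infinitely many regular times.

We use the transference theorem [16]: there is an absolute $C$ such that $\delta(S)>r$ implies $\|m\cdot\alpha\|\le C/S$ for some $m\in\mathbb Z^2$ with $0<|m|\le C/r$. A badly approximable vector satisfies $\|u\alpha\|\ge cu^{-1/2}$ and $\|m\cdot\alpha\|\ge c|m|^{-2}$ [16]. All its dyadic times are therefore regular for small $\kappa$.

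Next we show that one absolute $\kappa$ serves for almost all $\alpha$. Take a square of side $q$.

- The part where $\|u\alpha\|<r$ has area at most $Cr^2(q+1/u)^2$. Summing over $u\le T$, the first condition in (13) fails on an area at most $C\kappa^2q^2+O(T^{-1/2})$.
- The part where $\|m\cdot\alpha\|\le C/S$ has area at most $Cq(q+1/|m|)/S$. Summing over $0<|m|\le C\kappa(ST)^{1/4}$ and over dyadic $S\ge T$ gives the same bound for the second condition.

For a small absolute $\kappa$, each large $T$ is thus regular on at least half of the square. By Fatou's lemma, at least half of the square has infinitely many regular times. The square was arbitrary, so Lebesgue's density theorem gives full measure.

For later use, note that $\pi\le|m|\delta(S)+S\|m\cdot\alpha\|$ for $m\ne0$. This follows by approximating a point with $m\cdot\Theta=\pi$ by the orbit. Admissibility therefore implies $\|m\cdot\alpha\|\ge c|m|^{-4}$. In particular $\omega/2\pi$ is irrational, as step 1 requires.

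**3. Two growth estimates.** In the linear rotor, $U^t=A_t(\Theta)e^{-it\alpha\cdot n}$, where $A_1=e^{-ixV}$ and

$$A_{t+u}(\Theta)=A_t(\Theta)A_u(\Theta-t\alpha).$$

Writing $A_{s+u}$ in both orders gives

$$A_s(\Theta-u\alpha)=A_u(\Theta)^{-1}A_s(\Theta)A_u(\Theta-s\alpha). \tag{14}$$

Each derivative of an $SU(2)$-valued function is a multiple of a unitary matrix. In operator norm, therefore,

$$E(t)=\frac12\int\frac{d^2\Theta}{4\pi^2}\big(\|\partial_1A_t\|^2+\|\partial_2A_t\|^2\big). \tag{15}$$

Let $|F|_k$ be the supremum of $\|\partial_e^kF(\Theta)\|$ over all $\Theta$ and all unit directions $e$. Define

$$M_k(T)=\max_{0\le t\le T}|A_t|_k,\qquad L(T)=M_1(T),\qquad \ell_k(T)=M_k(T)^{1/k}.$$

The Landau–Kolmogorov inequality, applied along lines, states that $|F|_i\le C_k|F|_0^{1-i/k}|F|_k^{i/k}$ for $i\le k$. In particular $M_i\le C_k\ell_k^i$. Constants written $C_k$ depend only on $k$.

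**Lemma 1.** For $k\ge2$,

$$M_k(2T)\le3M_k(T)+C_kL(T)^k . \tag{16}$$

*Proof.* Split $t\le2T$ into two times at most $T$. Leibniz's rule gives

$$M_k(2T)\le2M_k+\sum_{0<i<k}\binom kiM_iM_{k-i},$$

with the right side evaluated at $T$. Interpolating between orders $1$ and $k$ gives $M_iM_{k-i}\le C_kL^{k/(k-1)}M_k^{(k-2)/(k-1)}$. Young's inequality then gives (16). ∎

**Lemma 2.** For each $k\ge2$ there are a power of two $K\geq2$ and a number $\epsilon_k>0$, depending only on $k$, such that for even $T$

$$\ell_k(T)\,\delta(T)\le\epsilon_k\quad\Longrightarrow\quad\ell_k(KT)\le K^{4/k}\ell_k(T). \tag{17}$$

*Proof.* Abbreviate $\ell=\ell_k(T)$, $\delta=\delta(T)$ and $L=L(T)\le C_k\ell$. We choose $K$ at the end, and $\epsilon_k$ after $K$.

The points $s\alpha$ with $T/2\le s\le T$ are $\delta$-dense, so one of them has $\|s\alpha\|\le\delta$. Put $\tau=\frac12\mathrm{tr}A_s$. For $u\le T/2$, Eq. (14) shows that $A_s(-u\alpha)$ is within $L\delta$ of a conjugate of $A_s(0)$. The points $-u\alpha$ are $\delta$-dense, so

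$$|\tau(\Theta)-\tau(0)|\le2L\delta\qquad\text{for all }\Theta . \tag{18}$$

Let $1\le m\le2K$. By the Cayley–Hamilton theorem, $A_s^m=p_m(\tau)A_s-p_{m-1}(\tau)$. Here $p_m(\cos\rho)=\sin m\rho/\sin\rho$ is a polynomial with $|p_m|\le m$ on $[-1,1]$. Freeze its argument and set

$$B=p_m(\tau(0))\,A_s-p_{m-1}(\tau(0)).$$

The matrix $A_{ms}$ is a product of $m$ translates of $A_s$, each shifted by at most $m\delta$. Hence $|A_{ms}-A_s^m|_0\le m^2L\delta$. Together with (18) and Leibniz's rule, this gives

$$|A_{ms}-B|_0\le C_{k,K}\,\ell\delta,\qquad|A_{ms}-B|_k\le C_{k,K}\,\ell^k .$$

Interpolation yields $|A_{ms}-B|_1\le C_{k,K}(\ell\delta)^{1-1/k}\ell$. If $\epsilon_k$ is small enough, this is at most $\ell$, and also $|B|_0\le2$.

The coefficients in $B$ are constants, so $|B|_k\le2K\ell^k$. Interpolating again, $|B|_1\le C_kK^{1/k}\ell$. Any $t\le KT$ can be written as $ms+r$ with $m\le2K$ and $r<s$. Therefore

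$$L(KT)\le C_kK^{1/k}\ell .$$

Finally, iterate (16) $\log_2K$ times, using $3^{\log_2K}\le K^2$:

$$M_k(KT)\le K^2\ell^k+C_kK^2L(KT)^k\le C_k'K^3\ell^k .$$

The constant $C_k'$ does not depend on $K$. Choosing $K\ge C_k'$ proves (17). ∎

**4. Insulating values.** Suppose that at some regular time $T$, and for some $k\ge16$,

$$\ell_k(T)<\kappa\,\epsilon_k\sqrt T . \tag{19}$$

We claim that $\ell_k(S)\le(S/T)^{4/k}\ell_k(T)$ for $S=T,KT,K^2T,\dots$. If this holds at $S$, then (13) gives

$$\ell_k(S)\,\delta(S)\le\epsilon_k(S/T)^{4/k-1/4}\le\epsilon_k ,$$

and Lemma 2 gives the claim at $KS$. Hence $L(t)=O(t^{4/k})$.

Assume now that (19) holds with $k=16$, so that $L(t)=O(t^{1/4})$. Iterating (16) gives $\ell_k(T')=O(T'^{1/4})$ for every $k\ge16$. Thus (19) holds for every such $k$ at all sufficiently large regular times. Since $E(t)\le L(t)^2$ by (15), alternative (I) follows.

Condition (19) is a strict inequality involving finitely many iterates. It therefore persists in a neighborhood of $x$, and there $E(t)\le Ct^{1/2}$ with a uniform $C$. By (4), the continuous functions $\sigma_H(t)$ of $x$ converge uniformly in this neighborhood. Their integer-valued limit is locally constant.

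**5. Critical values.** Suppose instead that (19) fails for $k=16$ at every regular time. In this step, all constants depend only on $\kappa$.

Take a large regular $T$. Among the powers of two up to $T$, let $S$ maximize $L(S)S^{-1/8}$. Call the maximum $Y$, and write $L=L(S)$. Then $L(2^j)^{16}\le4^jY^{16}$ for $2^j\le T$, so iterating (16) gives

$$M_{16}(2^j)\le4^j\big(M_{16}(1)+CY^{16}\big),\qquad2^j\le T . \tag{20}$$

At $2^j=T$ the left side is at least $cT^8$. Hence $Y\ge cT^{3/8}$ for large $T$. It follows that $S\to\infty$ as $T\to\infty$, and that

$$L=YS^{1/8}\ge c\,(ST)^{1/4}. \tag{21}$$

At $2^j=S$, Eq. (20) gives $M_{16}(S)\le CL^{16}$ for large $T$. Thus $M_2(S)\le CL^2$. The choice of $S$ also gives

$$L(2^{-24}S)\le L/8 . \tag{22}$$

Choose $s\le S$, a point $\Theta_0$ and a direction $e$ with $\|\partial_eA_s(\Theta_0)\|=L$. By polarization, mixed second derivatives are also bounded by $M_2(S)$. So $\|\partial_eA_s\|\ge L/2$ on the disc of radius $r=c_1/L$ about $\Theta_0$. By (21), we can take $c_1$ small enough that $2r<\kappa(ST)^{-1/4}$.

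Differentiate (14) for $0\le u\le2^{-24}S$. By (22), each of the two factors containing $A_u$ contributes at most $L/8$. Therefore $\|\partial_eA_s\|\ge L/4$ on the disc of radius $r$ about every point $\Theta_0-u\alpha$. These discs are disjoint by the first condition in (13). Equation (15) now gives

$$E(s)\ge2^{-24}S\cdot\frac12\cdot\frac{L^2}{16}\cdot\frac{\pi r^2}{4\pi^2}=\sigma_*S\ge\sigma_*s,\qquad\sigma_*=\frac{2^{-24}c_1^2}{128\pi}.$$

Since $E(s)\ge\sigma_*S\to\infty$, the times $s$ are unbounded. This is alternative (C).

Thus (I) holds exactly when (19) holds with $k=16$ at some regular time. The constant $\sigma_*$ depends only on $\kappa$, which is absolute for almost all $\alpha$ by step 2. Theorem 2 is proved. ∎

**6. Counting.** If $x(a-a')=\pi j$ with $j$ an integer, then $e^{-ixV_a}=(-1)^je^{-ixV_{a'}}$. The sign changes neither $E$ nor the operators $w_1,w_2$. Equations (2) and (3) then give, for both kinetic energies and all $t$,

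$$E(t;a)=E(t;a'),\qquad\sigma_H(t;a)-\sigma_H(t;a')=j\nu . \tag{23}$$

*Proof of Theorem 3.* Let $a\ne a'$ and $x_j=\pi j/|a-a'|$. Suppose that neither kick has a critical value in $[x_{j-1},x_j]$. By Theorem 2, both Hall numbers are then constant on this interval. This contradicts (23), because $\nu\ne0$.

Each such interval therefore contains a critical value of one of the two kicks. An endpoint can serve two intervals, but by (23) it is then critical for both kicks and is counted twice. This proves (6).

Let $\rho(a)$ be the left side of (7). By (6), $\rho(a)+\rho(a')\ge|a-a'|/\pi$. The closed intervals $[a-\pi\rho(a),\,a+\pi\rho(a)]$ thus meet pairwise. Since they are intervals of the line, they have a common point $a_*$. This proves (7).

For (b), the value $x=0$ is insulating with $\sigma_H^*=0$. By Theorem 2, $x_c>0$ and $V_0$ has $\sigma_H^*=0$ on $[0,x_c)$. Now apply (23) with $a'=0$.

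If $\boldsymbol d$ is constant on the support of $v$, all kicks generated by $V_0$ commute. Let $v_m$ be the Fourier coefficients of $v$. Summing a geometric series gives

$$E(t)\le\frac{x^2}2\sum_{m\ne0}\frac{|m|^2|v_m|^2}{\sin^2(m\cdot\alpha/2)} .$$

This is finite because $v$ is smooth and $\|m\cdot\alpha\|\ge c|m|^{-4}$. Hence $x_c=\infty$. ∎

*Proof of Theorem 4.* The sets involved are Borel, since $E(t)$ and $\sigma_H(t)$ are continuous in $(x,a)$. Fix $x$ and write $a=a'+\pi j/x$ with $0\le a'<\pi/x$. By (23), for each $a'$ at most $2\lambda x/|\nu|+1$ values of $j$ give an insulator with $|\sigma_H^*|\le\lambda x$. Therefore

$$\big|\{a:x\in\mathcal B_a(\lambda)\}\big|\le\frac{2\pi\lambda}{|\nu|}+\frac\pi x .$$

Average over $x\in[1,X]$ and apply Fatou's lemma to obtain (8). The integrand of (8) decreases as $\lambda\downarrow0$, and its integral tends to zero. It therefore tends to zero for almost every $a$, which gives the remaining assertions. ∎

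*Comparison with published simulations.* Model I of Ref. [5] is the case $v=0$, $a=\pi$, $|\nu|=1$. One of the frequency vectors used there is built from a cubic irrational and is badly approximable. For it, Theorems 2 and 3 give an open plateau around every integer $h_e^{-1}$, and a critical value obeying (C) between consecutive integers. The simulations show one diffusive peak in each such interval, which would saturate (7). They also show growth rates that depend on direction and frequency, so it is appropriate that our universal statement is a bound on the total energy. The constant $\sigma_*$ obtained above is far smaller than the measured rates, such as $0.3253(12)$ for $E_1/t$ in the quadratic rotor [4].

*Conclusion.* In the linear rotor, generic kicks of nonzero Chern number produce infinitely many $h_e$-driven critical values, without chaos or self-duality. At each of them the upper growth rate of the energy exceeds a universal constant. All other values of $h_e$ lie in open plateaus with an integer Hall number given by Eq. (2).

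Some parts of the picture in Ref. [1] remain unproved. Our insulators have subpolynomial rather than bounded energy. The critical bound concerns the upper limit of $E(t)/t$ and does not show that a limit exists. For general $v$ we have not located $a_*$, shown that critical values are isolated, or shown that plateaus persist to arbitrarily small $h_e$. For the quadratic rotor, Theorems 1 and 4 constrain the insulating states but do not establish their existence. An analog of Theorem 2 there would have to exclude the dense set of quantum resonances in $h_e$.
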